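\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[small]{titlesec}
\titleformat{\section}{\large\scshape}{\thesection.}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}

\title{\scshape Labelled Well-Quasi-Order from Inversion Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brignall and Vatter proved that labelled well-quasi-order holds for a permutation class exactly when it holds for the associated class of inversion graphs. Their argument rests on Gallai's theory of transitive orientations and on a description of the automorphisms of prime inversion graphs. We give a short, self-contained proof that needs neither. Once the leftmost entry of a simple permutation is marked, an embedding of its inversion graph is forced to be an embedding of the permutation, and a standard minimal bad sequence does the rest.
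\end{abstract}

\section{Introduction}

Since the work of Higman~\cite{higman} in 1952, many proofs of well-quasi-order have proceeded by attaching labels to the objects being compared. Pouzet~\cite{pouzet} isolated the relevant property, now known as labelled well-quasi-order (lwqo), and Brignall and Vatter~\cite{bv} brought it to the study of permutation patterns. Their main theorem~\cite[Theorem~7.17]{bv} says that a permutation class $\C$ is lwqo precisely when its class $G_\C$ of inversion graphs is.

The difficulty is in passing from graphs to permutations, because an embedding of inversion graphs may disturb the order of the entries. The proof in~\cite{bv} has three stages. First, theorems on downward closures and substitution closures reduce the problem to simple permutations~\cite[Theorems~3.2 and~7.4]{bv}. Second, a theorem of Gallai~\cite{gallai} and a result of Klav\'ik and Zeman on automorphisms are quoted to show that the labelled inversion graph of a simple permutation determines the labelled permutation up to four symmetries~\cite[Lemma~7.13 and Propositions~7.15 and~7.16]{bv}. Third, Ramsey's theorem supplies a chain of five graphs, and the pigeonhole principle removes the symmetries. We know of no other proof in full generality%
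\footnote{Pouzet and Zaguia~\cite{pz} quote the theorem, and obtain further transfer results for bipartite inversion graphs.}.

Here we keep one ingredient of that proof, the minimal bad sequence argument used for substitution closures, and replace all of the others by an elementary lemma. The two statements to be proved are the following.
\begin{itemize}
\item \textbf{Lemma~\ref{lem-leftmost}.} \emph{For simple $\sigma$, an embedding of $G_\sigma$ in $G_\pi$ that sends leftmost entry to leftmost entry is an embedding of $\sigma$ in $\pi$.}
\item \textbf{Theorem~\ref{thm-main}.} \emph{If any one of $\C$, $G_\C$, and the set of inversion graphs of the simple members of $\C$ is lwqo, then all three are.}
\end{itemize}
A single extra label enforces the hypothesis of the lemma, so symmetries never arise. The proof of the theorem assumes no outside results, and the citations accompanying it serve only to give credit. The rest of this introduction fixes the definitions.

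\subsection{Permutations and their inversion graphs}

The \emph{entries} of a permutation $\pi$ are the points $(i,\pi(i))$, and their number is its \emph{length}. They carry two linear orders, \emph{horizontal} (left to right) and \emph{vertical} (bottom to top). An \emph{embedding} of $\sigma$ in $\pi$ is an injection from the entries of $\sigma$ to those of $\pi$ that preserves both orders. When one exists, we say that $\pi$ \emph{contains} $\sigma$ and write $\sigma\le\pi$. Any set of entries of $\pi$, with the two orders it inherits, is regarded as a permutation contained in $\pi$. A \emph{permutation class} is a set $\C$ of permutations such that $\sigma\le\pi\in\C$ implies $\sigma\in\C$.

The \emph{inversion graph} $G_\pi$ has the entries of $\pi$ as its vertices, two of them being adjacent when the horizontal and vertical orders disagree on them. For a set $X$ of permutations, $G_X$ consists of the graphs isomorphic to $G_\pi$ for some $\pi\in X$. An \emph{embedding} of graphs is an injection that preserves both adjacency and nonadjacency. Every embedding of $\sigma$ in $\pi$ is thus an embedding of $G_\sigma$ in $G_\pi$.

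\subsection{Labelled well-quasi-order}

An infinite sequence $x_1,x_2,\dots$ in a quasi-order is \emph{bad} if there are no indices $i<j$ with $x_i\le x_j$. A quasi-order without bad sequences is a \emph{well-quasi-order} (\emph{wqo}).

Let $L$ be a quasi-order. An \emph{$L$-labelled} permutation or graph has an element of $L$ attached to each entry or vertex. An embedding $f$ \emph{respects labels} if the label of $x$ is at most the label of $f(x)$ for every $x$, and for labelled objects the symbol $\le$ means that such an embedding exists. Given a set $X$ of permutations or of graphs, we write $X\wr L$ for the quasi-order of all $L$-labelled members of $X$. We call $X$ \emph{lwqo} if $X\wr L$ is wqo whenever $L$ is.

\section{Minimal Bad Sequences}

Our one tool from order theory is the classical argument of Nash-Williams. We include it in the form we need.

\begin{proposition}[Cf.~Nash-Williams~\cite{nw}]
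\label{prop-bad}
Let $\C$ be a permutation class and $L$ a quasi-order such that $\C\wr L$ is not wqo. Then $\C\wr L$ has a bad sequence $\pi_1,\pi_2,\dots$ for which the set $B$ of labelled permutations obtained by deleting at least one entry from some $\pi_i$ is wqo.
\end{proposition}

\begin{proof}
Choose each $\pi_i$ in turn to be as short as possible subject to $\pi_1,\dots,\pi_i$ extending to a bad sequence in $\C\wr L$. Suppose that $B$ has a bad sequence $\beta_1,\beta_2,\dots$, where $\beta_n$ is obtained from $\pi_{h(n)}$. After discarding initial terms, we may assume that $k=h(1)$ is the least value of $h$. The sequence
\[
	\pi_1,\dots,\pi_{k-1},\beta_1,\beta_2,\dots
\]
lies in $\C\wr L$ because $\C$ is a class. It is bad, since $\pi_i\le\beta_n$ with $i<k$ would give $\pi_i\le\pi_{h(n)}$ with $i<h(n)$. As $\beta_1$ is shorter than $\pi_k$, this contradicts the choice of $\pi_k$.
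\end{proof}

\section{Simple Permutations}

An \emph{interval} of a permutation is a nonempty set of entries that is consecutive in both orders. A permutation of length at least two is \emph{simple} if each of its intervals consists of one entry or of all entries. In particular, $12$ and $21$ are simple.

Suppose that the entries of $\pi$ are partitioned into intervals, which we call \emph{blocks}. Of any two blocks, one lies wholly to the left of the other and one lies wholly below the other. Choosing an entry from each block therefore yields a permutation $\sigma\le\pi$ that does not depend on the choices made. We say that $\pi$ is an \emph{inflation} of $\sigma$. Each entry of $\sigma$ has its own block, and entries of $\pi$ from different blocks compare, in both orders, as the corresponding entries of $\sigma$ do.

\begin{proposition}[Cf.~Albert and Atkinson~{\cite[Proposition~2]{aa}}]
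\label{prop-inflation}
Every permutation of length at least two is an inflation of a simple permutation.
\end{proposition}

\begin{proof}
Among the partitions into at least two intervals (the partition into single entries is one), take one with the fewest blocks, and let $\sigma$ be the permutation it yields. If an interval of $\sigma$ had more than one entry but not all of them, then merging the corresponding blocks would give such a partition with fewer blocks.
\end{proof}

We now come to the key step. Its statement can be deduced from Gallai's uniqueness theorem for transitive orientations~\cite{gallai}. Recovering an order from an extreme vertex is also a known idea: it underlies the vertex partitioning of McConnell and Spinrad~\cite{ms}, and Gru\ss ien~\cite{grussien} reconstructs both orders of a prime inversion graph from the first vertex of one of them. What we contribute is the direct proof below, which we have not seen elsewhere%
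\footnote{It takes the usual argument that the components of an inversion graph occupy consecutive positions (cf.~\cite[Proposition~1.14]{bv}) and applies it twice to one auxiliary graph.}.

\begin{lemma}
\label{lem-leftmost}
Let $\sigma$ be a simple permutation, $\pi$ any permutation, and $f$ an embedding of $G_\sigma$ in $G_\pi$ that sends the leftmost entry of $\sigma$ to the leftmost entry of $\pi$. Then $f$ is an embedding of $\sigma$ in $\pi$.
\end{lemma}

\begin{proof}
The two orders agree on a pair of entries of $\sigma$ exactly when they agree on its image. Hence $f$ either preserves both orders on the pair or reverses both. Let $R$ be the graph on the entries of $\sigma$ whose edges are the reversed pairs.

We claim that every connected component $K$ of $R$ is an interval of $\sigma$. If not, then in one of the two orders, which we denote by $<$, some entry $z\notin K$ has members of $K$ on both sides of it. Being connected, $K$ has an edge $xy$ with $x<z<y$. Since $z\notin K$, neither $xz$ nor $zy$ is reversed, so $f(x)<f(z)<f(y)$. Then $xy$ is not reversed, a contradiction.

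The leftmost entry of $\sigma$ is isolated in $R$, so no component contains every entry. As $\sigma$ is simple, each component is a single entry, and no pair is reversed.
\end{proof}

\section{From Graphs to Permutations}

It remains to label each entry of a simple permutation by its block. This device comes from the proof of \cite[Theorem~7.4]{bv} on substitution closures, a result with earlier counterparts due to Atminas and Lozin~\cite[Theorem~2]{al} and Oudrar and Pouzet~\cite[Proposition~5.2]{op}. We add a mark on the leftmost entry, which allows us to compare graphs in place of permutations.

\begin{theorem}[Cf.~Brignall and Vatter~{\cite[Theorem~7.17]{bv}}]
\label{thm-main}
Let $\C$ be a permutation class and $S$ its set of simple permutations. The following are equivalent:
\begin{enumerate}
\item[(a)] $\C$ is lwqo,
\item[(b)] $G_\C$ is lwqo,
\item[(c)] $G_S$ is lwqo.
\end{enumerate}
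\end{theorem}

\begin{proof}
Every labelled member of $G_\C$ comes from a labelled member of $\C$, and embeddings of permutations are embeddings of their graphs, so (a) implies (b). Since $G_S\subseteq G_\C$, (b) implies (c).

Assume (c), and suppose that $\C\wr L$ is not wqo for some wqo $L$. Take the bad sequence $\pi_1,\pi_2,\dots$ and the wqo $B$ of Proposition~\ref{prop-bad}. No term is empty, and because $L$ is wqo, only finitely many have length one; we discard these. By Proposition~\ref{prop-inflation}, each remaining $\pi_i$ is an inflation of a simple permutation $\sigma_i$, which lies in $S$ because $\C$ is a class. For an entry $x$ of $\sigma_i$, let $\alpha_i(x)$ be its block, together with the labels that block has in $\pi_i$. There are at least two blocks, so $\alpha_i(x)\in B$.

Order $B\times\{\circ,\bullet\}$ as two mutually incomparable copies of $B$. This is a wqo, since any infinite sequence has infinitely many terms in one copy. Give the vertex $x$ of $G_{\sigma_i}$ the label
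\[
	\begin{cases}
	(\alpha_i(x),\circ)&\text{if $x$ is the leftmost entry of $\sigma_i$,}\\
	(\alpha_i(x),\bullet)&\text{otherwise.}
	\end{cases}
\]
By (c), for some $i<j$ there is an embedding $f$ of $G_{\sigma_i}$ in $G_{\sigma_j}$ that respects these labels. The second coordinates force $f$ to send leftmost entry to leftmost entry, so $f$ is an embedding of $\sigma_i$ in $\sigma_j$ by Lemma~\ref{lem-leftmost}. The first coordinates provide, for each $x$, an embedding of $\alpha_i(x)$ in $\alpha_j(f(x))$ that respects the labels from $L$.

The union of these embeddings of blocks is a map from the entries of $\pi_i$ to those of $\pi_j$. It respects labels and preserves both orders within each block. It also preserves both orders between different blocks, because $f$ does. Thus $\pi_i\le\pi_j$ in $\C\wr L$, which is impossible in a bad sequence.
\end{proof}

\section{Concluding Remarks}

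The theorem on substitution closures, which is an input to the original proof, now comes out as a consequence. Write $\langle\C\rangle$ for the smallest class that contains $\C$ and is closed under inflating its members by blocks that are also members.

\begin{corollary}[Brignall and Vatter~{\cite[Theorem~7.4 and Corollary~7.5]{bv}}]
If the simple permutations of a class $\C$ form an lwqo set, and in particular if $\C$ is lwqo, then $\langle\C\rangle$ is lwqo.
\end{corollary}

\begin{proof}
Let $\D\supseteq\C$ be the class of permutations that contain no simple permutation outside $\C$. A copy of a simple permutation in an inflation either lies within one block or meets each block at most once. Hence $\D$ is closed under inflation, and $\langle\C\rangle\subseteq\D$. The simple members of $\D$ are those of $\C$, and their inversion graphs inherit lwqo from them, so $\D$ is lwqo by Theorem~\ref{thm-main}.
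\end{proof}

The passage from graphs to permutations has recently gained a further use. A class is \emph{$2$-wqo} if it is wqo when labelled by a two-element antichain. Building on work of Dumas and Lopez~\cite{dl}, a preprint of Duron, M\"ahlmann, and Toru\'nczyk~\cite[Theorem~1.4]{dmt} shows that every $2$-wqo class of finite graphs that is closed under induced subgraphs is lwqo. If a permutation class $\C$ is $2$-wqo then so is $G_\C$, and so their result, together with the theorem of Brignall and Vatter, shows that $\C$ is lwqo.

Our proof uses labels both to record the blocks and to mark an entry. It therefore does not settle the unlabelled problem, with which we end.
\begin{itemize}
\item \textbf{Question} (Brignall and Vatter~\cite[Question~1.12]{bv})\textbf{.} \emph{Can a permutation class $\C$ fail to be wqo even though $G_\C$ is wqo?}
\end{itemize}

\end{document}
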